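\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
\newtheorem*{mainC}{Main Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
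\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Local Bertini theorems for general elements]{Local Bertini theorems for general elements of Noetherian local rings (with the case of finite residue fields)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local Bertini theorems for an arbitrary Noetherian local ring $(R,\fm)$. If the residue field is infinite, there is a non-empty Zariski open subset of $\fm/\fm^2$ such that no element with class in this subset lies in the symbolic square of a non-maximal prime. If the residue field is finite, a random element of $\fm$ has the same property with probability one. In both cases, the resulting sections of an excellent normal local ring of depth at least 3 are normal. This strengthens a theorem of Ochiai and Shimomoto, which concerns linear forms over a coefficient ring of a complete domain with infinite residue field. We also prove that prime elements are dense in the maximal ideal of a complete local domain of dimension at least 3 and depth at least 2, and we give an application to characteristic ideals.
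\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Bertini and Seidenberg, smoothness and normality pass from a projective variety to its general hyperplane section. For a Noetherian local ring $(R,\fm,k)$, hyperplanes are replaced by elements of $\fm$, and one is led to the following problem.

\begin{quotation}
Suppose that $R$ is normal. Is $R/fR$ normal as soon as the class of $f$ in $\fm/\fm^2$ is general? If $k$ is finite, with what probability is $R/fR$ normal?
\end{quotation}

If $R_\fp$ is regular and $f\in\fp$ is outside the symbolic square $\fp^{(2)}=\fp^2R_\fp\cap R$, then $R_\fp/fR_\fp$ is regular. The heart of the problem is therefore to avoid all symbolic squares at once. We write $V(I)$ for the set of primes containing an ideal $I$, and $U(I)$ for its complement. Two results are known. The first answers a conjecture of Grothendieck (\cite{SGA}, Expos\'e XIII).

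\begin{theorem}[Flenner \cite{Fle}, Trivedi \cite{Tri}]\label{FT}
Let $I\subseteq\fm$ be an ideal and let $Q\subseteq U(I)$ be finite. Then some $f\in I$ lies in no member of $Q$ and satisfies $f\notin\fp^{(2)}$ for all $\fp\in U(I)$.
\end{theorem}

\begin{theorem}[Ochiai--Shimomoto \cite{OS1}, Theorems 4.3 and 4.4]\label{OS}
Let $R$ be a complete local domain of mixed characteristic with infinite residue field. Fix a coefficient ring $A$ and minimal generators $x_0,\ldots,x_d$ of $\fm$. Then there is a non-empty open set $U\subseteq\mathbb{P}^d(k)$ such that $f=\sum a_ix_i$ lies in no $\fp^{(2)}$ whenever $a\in A^{d+1}$ reduces to a point of $U$. If $R$ is normal and $\depth R\ge3$, one can arrange that $R/fR$ is normal of mixed characteristic.
\end{theorem}

The counterpart of Theorem \ref{OS} over an infinite field is in \cite{Fle}. Later extensions allow other systems of elements or weaken the conditions on $R$ (\cite{HS}, \S~4, and \cite{CL}, \S~2), but the coefficients $a_i$ still come from a fixed field or discrete valuation ring. For a fixed choice of $A$ and the $x_i$, these results say nothing about $f+h$ with $h\in\fm^2$. Over a finite residue field, linear forms give normal sections after an extension of that field (\cite{OS1}, Corollary 4.6), and special families of reduced sections are constructed in \cite{OS2}.

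In this article we remove these restrictions. After fixing terminology in \S~\ref{general} and proving some lemmas in \S~\ref{discussion}, we show in \S~\ref{main} that one Zariski open set serves for \emph{all} lifts, in every Noetherian local ring. Together with the study of Serre's conditions in \S~\ref{serre}, this gives the first main theorem (see Theorems \ref{thmA} and \ref{normal}).

\begin{mainA}[General Elements]
Let $(R,\fm,k)$ be a Noetherian local ring with $k$ infinite, let $r\ge1$, and let $J=\fm I$ for an ideal $I$ of $R$ $($for instance, $J=\fm)$. Then there is a non-empty Zariski open subset $U\subseteq(J/\fm J)^{\oplus r}$ such that the following hold for every $(f_1,\ldots,f_r)\in J^{\oplus r}$ with class in $U$.
\begin{enumerate}
\item For every $\fp\in U(J)$ containing $f_1,\ldots,f_r$, these elements are linearly independent in $\fp R_\fp/\fp^2R_\fp$.
\item If the completion $\widehat R$ is normal, $\depth R\ge r+2$ and $J$ is $\fm$-primary, then $R/(f_1,\ldots,f_r)$ is a normal domain of dimension $\dim R-r$. It is of mixed characteristic if $R$ is.
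\end{enumerate}
\end{mainA}

Part (2) applies to all excellent normal local rings of the required depth. The factor $\fm$ in $J=\fm I$ cannot be omitted (Example \ref{factor}). Results on the stability of normality, such as those of \cite{NNQ}, perturb a given element by a sufficiently high power of $\fm$. Here, for $J=\fm$, every perturbation in $\fm^2$ is allowed.

In equal characteristic, the proof is the familiar dimension count for limits of tangent hyperplanes (see \cite{Tei}). In mixed characteristic this count fails by one, because the partial derivatives of $f=a_0p+\sum a_ix_i$ do not detect the residue class of $a_0$. We recover it from the kernel of Fontaine's map $\theta$ \cite{Fon}, and we show that for general $f$ the resulting ``derivative in the direction of $p$'' can be approximated in a fixed finite extension. Derivatives in this direction appear, for other purposes, in \cite{DGJ} and \cite{Sai}.

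When $k$ is finite, it can happen that no linear form defines a normal quotient (Example \ref{nolinear}). In \S~\ref{arbitrary} we prove that almost every element nevertheless avoids the symbolic squares. This gives the second main theorem (see Theorems \ref{thmB} and \ref{normal}).

\begin{mainB}[Arbitrary Residue Fields]
Let $(R,\fm,k)$ be any Noetherian local ring and let $J\subseteq\fm$ be any ideal. Then there is an $\fm$-adically open and dense subset $G\subseteq J$ with the following properties.
\begin{enumerate}
\item $f\notin\fp^{(2)}$ for all $f\in G$ and all $\fp\in U(J)$.
\item If $\widehat R$ is normal, $\depth R\ge3$ and $J$ is $\fm$-primary, then $R/fR$ is a normal domain for all $f\in G$. It is of mixed characteristic if $R$ is.
\item If $k$ is finite, the proportion of the cosets of $\fm^sJ$ in $J$ that are contained in $G$ tends to $1$ as $s\to\infty$.
\end{enumerate}
\end{mainB}

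Ochiai and Shimomoto ask whether a complete local domain of mixed characteristic, not assumed normal, has a hyperplane section that is a domain (\cite{OS1}, Remark 6.3). For rings containing $\mathbb{Q}$, see \cite{Fle}, \S~4. In \S~\ref{prime} we find such sections in every characteristic, from dimension 3 on, under the necessary condition on the depth (see Theorem \ref{thmC}).

\begin{mainC}[Prime Elements]
Let $(R,\fm,k)$ be a complete local domain with $\dim R\ge3$ and $\depth R\ge2$. Then the prime elements are dense in $\fm$. If $k$ is finite, they have Haar measure $1$.
\end{mainC}

In \S~\ref{characteristic}, we deduce a control theorem for characteristic ideals that needs no extension of the residue field.

\section{General elements and large subsets}\label{general}

Throughout, $(R,\fm,k)$ is a Noetherian local ring, a bar denotes the residue class modulo the maximal ideal, and $\kappa(\fp)$ is the residue field at a prime $\fp$.

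\begin{definition}
Let $k$ be infinite and let $J$ be an ideal. A statement holds for \emph{general} $f\in J^{\oplus r}$ if it holds for every $f$ whose class lies in some fixed non-empty Zariski open subset of the vector space $(J/\fm J)^{\oplus r}$.
\end{definition}

Let $z_1,\ldots,z_s$ be any generators of $J$. An equivalent condition is that there is a non-zero polynomial $\Delta$ over $k$ such that the statement holds for
$$
f_\nu=\sum_i a_{\nu i}z_i\quad(1\le\nu\le r)\qquad\text{whenever } a_{\nu i}\in R \text{ and } \Delta(\overline a)\ne0.
$$
Indeed, under the linear surjection $k^{rs}\to(J/\fm J)^{\oplus r}$, images and inverse images of non-empty open sets contain non-empty open sets. Moreover, if the class of $f$ is the image of $\alpha\in k^{rs}$, then $f$ can be written as above with $\overline a=\alpha$. It follows that a statement holds for general tuples in $J(R/\fa)$ if and only if it holds for the images of general tuples in $J$.

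\begin{definition}
Let $k$ be arbitrary and let $J\subseteq\fm$ be an ideal. A subset $G\subseteq J$ is \emph{large} if it is open and dense in the $\fm$-adic topology and, when $k$ is finite, the proportion of the cosets of $\fm^sJ$ in $J$ contained in $G$ tends to $1$.
\end{definition}

If $R$ is complete and $k$ is finite, an open subset is large exactly when its normalized Haar measure is $1$. Finite intersections of large sets are large. A large subset of $J\widehat R$ meets $J$ in a large subset. If $\fq\in U(J)$, then $J\setminus\fq$ is large, because $J\cap\fq$ is a closed subgroup of $J$ that is not open.

\begin{remark}\label{reductions}
We shall use two standard reductions.
\begin{enumerate}
\item There is a flat local map $R\to R'$ to a complete Noetherian local ring with maximal ideal $\fm R'$ and algebraically closed residue field $k'$ (\cite{EGA}, $0_{\mathrm{III}}$, 10.3.1). By Cohen's theorem, $R'$ is a quotient of $A[[x_1,\ldots,x_N]]$, where $A$ is $k'$ or the ring of Witt vectors $W(k')$. Every prime $\fp$ of $R$ has a prime $\fP$ of $R'$ over it, and $\fp^{(2)}\subseteq\fP^{(2)}$.
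\item Let $X$ be an open subset of the spectrum of a Noetherian ring, and suppose that an element $\delta_\fq\notin\fq$ is given for each $\fq\in X$. By Noetherian induction, finitely many of the sets $V(\fq)\setminus V(\delta_\fq)$ cover $X$.
\end{enumerate}
\end{remark}

\section{Discussion on differentials and basic elements}\label{discussion}

For a quotient $B=A[[x_1,\ldots,x_N]]/\fq$, the completed module of differentials $\widehat\Omega_{B/A}$ is the quotient of $\bigoplus B\,dx_i$ by the elements $dg$ with $g\in\fq$. We recall its rank.

\begin{lemma}\label{rank}
Let $k$ be algebraically closed, let $A=k$ or $W(k)$, and let $B=A[[x_1,\ldots,x_N]]/\fq$ be a domain of dimension $n$. Then $\widehat\Omega_{B/A}$ has rank $n$ if $B$ contains a field, and rank $n-1$ otherwise.
\end{lemma}

\begin{proof}
The ring $B$ is finite over a power series subring $k[[y_1,\ldots,y_n]]$ or $W(k)[[y_1,\ldots,y_{n-1}]]$, respectively. If $L=\Frac B$ has characteristic zero, this extension is generically \'etale, which gives the rank. If $L$ has characteristic $p$, then $\widehat\Omega_{B/A}=\Omega_{B/B^p}$ and $[L:L^p]=p^n$.
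\end{proof}

The next lemma is the dimension count mentioned in the introduction.

\begin{lemma}\label{relation}
Let $(B,\fn)$ be a Noetherian local domain of dimension $n\ge1$ with fraction field $L$, and let $u=(u_1,\ldots,u_M)$ be elements of the polynomial ring $B[Z_1,\ldots,Z_c]$.
\begin{enumerate}
\item If $M=n+c$, there is $F\in B[T_1,\ldots,T_M]$ with $\overline F\ne0$ and $F(u)=0$.
\item Suppose that $M=n+c-1$ and $L(u)=L(Z)$, and let $0\ne\pi\in\fn$. Then there are $e\ge0$ and $H,H_1,\ldots,H_c\in B[T_1,\ldots,T_M]$ such that $\overline H\ne0$ and
$$
\pi^eH(u)Z_j=H_j(u)\qquad(1\le j\le c).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fQ$ be the kernel of $B[T]\to B[Z]$, $T_i\mapsto u_i$. Since $\fQ\cap B=0$, we have $\Ht\fQ=\Ht\fQ L[T]\ge M-c$. The prime $\fn B[T]$ has height $n$ and differs from $\fQ$. In (1), it follows that $\fQ\not\subseteq\fn B[T]$, which is the assertion.

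In (2), if $\fQ\not\subseteq\fn B[T]$, take $H\in\fQ\setminus\fn B[T]$ and $H_j=0$. Otherwise, $C=(B[T]/\fQ)_{\fn B[T]}$ is a local domain of dimension one, and $\pi$ is a non-zero element of its maximal ideal. Hence $C[1/\pi]=L(u)$ contains every $Z_j$, and we clear denominators.
\end{proof}

We now construct the derivative in the direction of $p$. For a ring $E$, let $E^\wedge$ be its $p$-adic completion and put $E^\flat=\varprojlim_{a\mapsto a^p}E/pE$. Fontaine's ring homomorphism
$$
\theta:W(E^\flat)\to E^\wedge
$$
is natural in $E$. A compatible system of $p$-power roots of $a\in E$ defines $a^\flat\in E^\flat$, and $\theta([a^\flat])=a$. For a domain $B$, let $B^+$ be its integral closure in an algebraic closure of $\Frac B$. We need one fact (\cite{BMS}, Lemma 3.10 and Remark 3.11):
\begin{quotation}
If $E=B^+$ for a complete local domain $B$ of mixed characteristic $p$, then $\ker\theta$ is generated by the non-zero divisor $\xi=p-[p^\flat]$.
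\end{quotation}
The cited results apply because $E$ is $p$-torsion free and the Frobenius map $E/p^{1/p}E\to E/pE$ is bijective.

\begin{lemma}\label{fontaine}
Let $k$ be algebraically closed of characteristic $p$, let $A=W(k)$ and $S=A[[x_1,\ldots,x_N]]$, and let $B=S/\fq$ be a domain with $p\notin\fq$. Put $\cO=A^+$, a valuation ring with residue field $k$. Then there is a map $w:\fq\to(B^+)^\wedge$ with the following property.

Let $\psi:B^+\to\cO$ be an $A$-algebra map and let $\fp$ be the kernel of $S\to\cO$. Let $f=a_0p+\sum_{i=1}^Na_ix_i$ with $a_i\in S$, and assume that
\begin{equation}\label{tangent}
sf-\sum_{j=1}^cs_jg_j\in\fp^2,\qquad s\in S\setminus\fp,\quad s_j\in S,\quad g_j\in\fq.
\end{equation}
Then the element $\psi(s)^{-1}\sum_j\psi(s_j)\psi(w(g_j))$ belongs to $\cO^\wedge$, and its residue class is $\overline a_0$.
\end{lemma}

\begin{proof}
The ring $S_\infty=\bigcup_mA[[x_1^{1/p^m},\ldots,x_N^{1/p^m}]]$ is $p$-torsion free and $S_\infty/pS_\infty$ is perfect. Hence $\theta:W(S_\infty^\flat)\to S_\infty^\wedge$ is an isomorphism. Choose compatible $p$-power roots of $p,x_1,\ldots,x_N$ in $B^+$. They extend $S\to B$ to $S_\infty\to B^+$, and we obtain a ring map
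$$
\iota:S\to S_\infty^\wedge\simeq W(S_\infty^\flat)\to W((B^+)^\flat),\qquad\iota(x_i)=[x_i^\flat],
$$
such that $\theta\circ\iota$ is the natural map. For $g\in\fq$, write $\iota(g)=\xi\omega_g$ and put $w(g):=\theta(\omega_g)$.

Given $\psi$, we push $\iota$, $\xi$ and $\omega_g$ forward to $W(\cO^\flat)$ and keep the same letters. Then $\iota(\fp)\subseteq\xi W(\cO^\flat)$. By (\ref{tangent}) we have $f\in\fp$, so $\iota(f)=\xi\omega$ for some $\omega$. Applying $\iota$ to (\ref{tangent}) and cancelling $\xi$ gives
$$
\iota(s)\omega\equiv\sum_j\iota(s_j)\omega_{g_j}\pmod\xi.
$$
Thus the element in the statement is $\theta(\omega)\in\cO^\wedge$.

Let $\rho:W(\cO^\flat)\to W(k)$ be induced by $\cO\to k$. The composite $S\to\cO\to k$ is the residue map of $S$, so $\rho([x_i^\flat])=0$. Likewise $\rho([p^\flat])=0$, so $\rho(\xi)=p$. Therefore
$$
p\,\rho(\omega)=\rho(\iota(f))=p\,\rho(\iota(a_0)),
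$$
and $\rho(\omega)=\rho(\iota(a_0))$. By naturality of $\theta$, the maps $\rho$ and $\theta$ have the same composite to $k$. Hence $\theta(\omega)$ has the same residue class as $\theta(\iota(a_0))=\psi(a_0)$.
\end{proof}

The last lemma is a form of the basic element argument of Serre and Eisenbud--Evans \cite{EE}. We need to know which coefficients it excludes.

\begin{lemma}\label{basic}
Let $X$ be a Noetherian scheme of dimension less than $n$. Let $\cE$ be a locally free sheaf of rank $n$ generated by global sections $s_1,\ldots,s_m$, and let $s_0$ be another section. Then $s_0+\sum c_ls_l$ has no zero, provided that $c_1,\ldots,c_m\in\Gamma(X,\cO_X)$ are chosen successively, each $c_l$ being subject to finitely many conditions of the form $c_l(t)\ne v$ with $t\in X$ and $v\in\kappa(t)$. These conditions depend only on $c_1,\ldots,c_{l-1}$.
\end{lemma}

\begin{proof}
Let $d(t)$ be the dimension of the closure of $t$, and let $V_l(t)$ be the span of $s_{l+1}(t),\ldots,s_m(t)$ in $\cE\otimes\kappa(t)$. Let $X_l$ be the set of $t$ at which $s_0+\sum_{i\le l}c_is_i$ takes its value in $V_l(t)$. We arrange inductively that
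\begin{equation}\label{induct}
d(t)<\dim V_l(t)\qquad\text{for all }t\in X_l.
\end{equation}
This is true for $l=0$, and for $l=m$ it says that $X_m$ is empty.

Assume (\ref{induct}) for $l-1$. Since $X_l\subseteq X_{l-1}$, it can fail for $l$ only at points $t\in X_{l-1}$ with
$$
d(t)=\dim V_l(t)=\dim V_{l-1}(t)-1.
$$
For each $b$, the set $\{t\in X_{l-1}\mid\dim V_{l-1}(t)=b\}$ is constructible, and all its points have $d(t)\le b-1$. Those with $d(t)=b-1$ are generic points of its closure. So only finitely many points are in question. At each of them $s_l(t)\notin V_l(t)$, and at most one value of $c_l(t)$ puts $t$ in $X_l$.
\end{proof}

\section{The main theorem for general elements}\label{main}

We first work on a dense open subset of a single irreducible closed set.

\begin{proposition}\label{stratum}
Let $k$ be algebraically closed, let $A=k$ or $W(k)$, and let $\fn$ be the maximal ideal of $S=A[[x_1,\ldots,x_N]]$. For every prime $\fq\ne\fn$ there is $\delta\in S\setminus\fq$ such that a general $f\in\fn$ satisfies
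$$
f\notin(\fp^2+\fq)S_\fp\qquad\text{for all }\fp\in V(\fq)\setminus V(\delta).
$$
\end{proposition}

\begin{proof}
If $A=W(k)$ and $p\in\fq$, we pass to $S/pS$. So assume that $A\to B:=S/\fq$ is injective. Put $n=\dim B\ge1$, $c=\Ht\fq=\dim S-n$ and $L=\Frac B$. By Lemma \ref{rank}, there are $g_1,\ldots,g_c\in\fq$ whose Jacobian matrix has rank $c$ over $L$. They are linearly independent in $\fq S_\fq/\fq^2S_\fq$, so they generate $\fq S_\fq$. Choose $\delta\in\fn\setminus\fq$ with $\delta\fq\subseteq(g_1,\ldots,g_c)$, and take it divisible by $p$ if $A=W(k)$. Put
$$
u_i:=\sum_{j=1}^c\frac{\partial g_j}{\partial x_i}Z_j\in B[Z_1,\ldots,Z_c]\qquad(1\le i\le N).
$$
Then $L(u_1,\ldots,u_N)=L(Z)$.

Write $f=a_0p+\sum a_ix_i$ with $a_i\in S$, omitting the first term if $A=k$. Call $f$ \emph{bad} if $f\in(\fp^2+\fq)S_\fp$ for some $\fp\in V(\fq)\setminus V(\delta)$. We must find a non-zero polynomial, independent of $f$, that vanishes at $\overline a$ whenever $f$ is bad.

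If $f$ is bad, a relation (\ref{tangent}) holds. It still holds after enlarging $\fp$ to a prime that is maximal among those not containing $s\delta$. Then $(S/\fp)[1/s\delta]$ is a field, so $\dim S/\fp=1$. Let $\lambda_j\in\kappa(\fp)$ be the image of $s_j/s$. Since $f$ and the $g_j$ lie in $\fp$, differentiating (\ref{tangent}) shows that $u_i(\lambda)$ is the image of $\partial f/\partial x_i$. Hence
\begin{equation}\label{gradient}
u_i(\lambda)\in S/\fp\quad\text{and}\quad\overline{u_i(\lambda)}=\overline a_i\qquad(1\le i\le N).
\end{equation}

\textbf{Case 1}: $A=k$. Here $N=n+c$, and Lemma \ref{relation} (1) gives a relation $F(u_1,\ldots,u_N)=0$ with $\overline F\ne0$. Substituting $Z=\lambda$ and using (\ref{gradient}), we get $\overline F(\overline a_1,\ldots,\overline a_N)=0$ for every bad $f$.

\textbf{Case 2}: $A=W(k)$. Here $N=n+c-1$. Take $e$, $H$ and $H_j$ from Lemma \ref{relation} (2) with $\pi=p$. With $w$ as in Lemma \ref{fontaine}, choose $b_1,\ldots,b_c\in B^+$ such that
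\begin{equation}\label{approx}
b_j\equiv w(g_j)\pmod{p^{e+1}(B^+)^\wedge}.
\end{equation}
The ring $B'=B[b_1,\ldots,b_c]$ is a domain that is finite over $B$. So it is a complete local domain of dimension $n$ with residue field $k$. Put $u_0:=\sum_jb_jZ_j$. Lemma \ref{relation} (1), applied to $B'$ and the $n+c$ elements $u_0,\ldots,u_N$, gives $F\in B'[T_0,\ldots,T_N]$ with
\begin{equation}\label{F}
\overline F\ne0,\qquad F(u_0,u_1,\ldots,u_N)=0.
\end{equation}
None of these choices involves $f$. We claim that $\overline H\cdot\overline F$ is the required polynomial.

Let $f$ be bad and suppose that $\overline H(\overline a_1,\ldots,\overline a_N)\ne0$. By (\ref{gradient}), $H(u(\lambda))$ is a unit of $S/\fp$. Therefore
\begin{equation}\label{bound}
p^e\lambda_j=H_j(u(\lambda))/H(u(\lambda))\in S/\fp.
\end{equation}
Since $p\notin\fp$ and $\dim S/\fp=1$, the domain $S/\fp$ is a finite extension of $A$. Embed it in $\cO=A^+$, and extend $B\to S/\fp\to\cO$ to a map $\psi:B^+\to\cO$. By (\ref{approx}) and (\ref{bound}), the element $u_0(\lambda)=\sum_j\psi(b_j)\lambda_j$ satisfies
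$$
u_0(\lambda)-\sum_j\lambda_j\psi(w(g_j))\in p\cO^\wedge.
$$
Lemma \ref{fontaine} now shows that $u_0(\lambda)$ lies in $\cO^\wedge$ and has residue class $\overline a_0$. Apply $\psi$ to (\ref{F}), substitute $Z=\lambda$, and reduce to $k$. As $B'\to\cO\to k$ is the residue map of $B'$, we obtain $\overline F(\overline a_0,\ldots,\overline a_N)=0$. This proves the claim.
\end{proof}

\begin{theorem}\label{thmA}
Let $(R,\fm,k)$ be a Noetherian local ring with $k$ infinite, and let $J=\fm I$ for an ideal $I$. Then a general $(f_1,\ldots,f_r)\in J^{\oplus r}$ has the following property: for every $\fp\in U(J)$ containing $f_1,\ldots,f_r$, these elements are linearly independent in $\fp R_\fp/\fp^2R_\fp$.
\end{theorem}

\begin{proof}
\textbf{Step 1}: We treat the case $J=\fm$ and $r=1$. Take $R\to R'=S/\fa$ as in Remark \ref{reductions} (1). The punctured spectrum of $R'$ is covered by finitely many sets $V(\fq)\setminus V(\delta)$ as in Proposition \ref{stratum}, with $\fq\supseteq\fa$. Since $\fp^2+\fa\subseteq\fp^2+\fq$, the theorem holds for $R'$.

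Fix generators of $\fm$. They also generate the maximal ideal of $R'$, and we let $\Delta'$ be the corresponding non-zero polynomial over $k'$. Expand $\Delta'$ in a basis of $k'$ over $k$, and let $\Delta$ be a non-zero coordinate. At points with entries in $k$, the condition $\Delta\ne0$ implies $\Delta'\ne0$. By Remark \ref{reductions} (1), the theorem holds for $R$.

\textbf{Step 2}: We deduce the general case by applying Step 1 to finitely many auxiliary rings. Let $x_i$ and $y_j$ run through finite sets of generators of $\fm$ and $I$. For each generator $y_l$ and each $1\le t\le r$, put
$$
P:=R[1/y_l][T_\nu\mid1\le\nu\le r,\ \nu\ne t],\qquad T_t:=1,\qquad z_{\nu ij}:=T_\nu x_iy_j/y_l\in P.
$$
Let $C\subseteq P$ be the $R$-subalgebra generated by the $z_{\nu ij}$, and let $\fM$ be the ideal of $C$ that they generate. Since $z_{til}=x_i$, either $\fM=C$ or $\fM$ is maximal with residue field $k$. In the latter case, Step 1 for $C_\fM$ and the generators $z_{\nu ij}$ gives a non-zero polynomial $\Delta_{l,t}$ over $k$. Let $\Delta$ be the product of these polynomials.

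Let $f_\nu=\sum_{i,j}a_{\nu ij}x_iy_j$ with $a_{\nu ij}\in R$, and suppose that the property fails at $\fp\in U(J)$. Then $f_\nu\in\fp$ for all $\nu$, and $\sum c_\nu f_\nu\in\fp^2R_\fp$ for some $c_\nu\in R_\fp$ that are not all in $\fp R_\fp$. Choose a valuation ring $V$ of $\kappa(\fp)$ dominating $R/\fp$. Choose $l$ and $t$ so that $y_l$ has least value among the $y_j$ and $c_t$ has least value among the $c_\nu$. We may assume that $c_t=1$.

Let $\fQ$ be the kernel of the map $P\to\kappa(\fp)$ with $T_\nu\mapsto c_\nu$. This map sends $C$ into $V$ and each $z_{\nu ij}$ into the maximal ideal of $V$. Hence $\fM$ is maximal and contains $\fP:=\fQ\cap C$. Some $x_i$ is outside $\fp$, so $\fP\ne\fM$. Also $C_\fP=P_\fQ$, because $T_\nu=z_{\nu il}/x_i$. Finally,
$$
\sum_{\nu,i,j}a_{\nu ij}z_{\nu ij}=y_l^{-1}\Big(\sum_\nu(T_\nu-c_\nu)f_\nu+\sum_\nu c_\nu f_\nu\Big)\in\fQ^2P_\fQ=\fP^2C_\fP.
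$$
Thus $\Delta_{l,t}(\overline a)=0$, and so $\Delta(\overline a)=0$.
\end{proof}

\begin{example}\label{factor}
The theorem fails for an arbitrary ideal $J$, even at primes not containing $p$. Let $k$ be algebraically closed of characteristic $p$, let $R=W(k)[[x,y]]$ and let $J=(x^p,y^p)$. For $c\in W(k)^\times$, we have
$$
f:=x^p-c^py^p+(x-cy)y^p=(x-cy)g,\qquad g\equiv y^{p-1}(y+pc^{p-1})\pmod{x-cy}.
$$
So $f\in\fp^2$ for the prime $\fp=(x-cy,\,y+pc^{p-1})\in U(J)$. The classes of the unit multiples of these elements fill the open subset $(k^\times)^2$ of $J/\fm J=k^2$.
\end{example}

\section{Arbitrary residue fields}\label{arbitrary}

We begin by showing that Theorem \ref{OS} cannot be extended verbatim to finite residue fields.

\begin{example}\label{nolinear}
Let $S=\mathbb{Z}_p[[x_1,x_2,x_3]]$. Let $\fp_1,\ldots,\fp_m$ be the primes generated by $p$ and two linear forms that are independent modulo $p$. Choose $g\in\bigcap\fp_i^2$ by Theorem \ref{FT}. The singular locus of the three-dimensional hypersurface $R=S/gS$ is the one-dimensional set $\bigcup V(\fp_i)$, so $R$ is normal and Cohen--Macaulay. Every non-zero $f=a_0p+\sum a_ix_i\in R$ with $a_i\in\mathbb{Z}_p$ lies in some $\fp_iR$. Hence $R/fR$ is singular in codimension one.
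\end{example}

The next proposition is in the spirit of Tougeron's theorem that almost all germs are finitely determined \cite{Tou}. The device of varying an element by $p$-th powers is taken from Poonen \cite{Poo}.

\begin{proposition}\label{jets}
Let $(R,\fm,k)$ be complete and let $J\subseteq\fm$ be an ideal. Let $R\to B$ be a local map to a Noetherian local domain of dimension $n$ such that $\fm B$ is primary to the maximal ideal and $JB\ne0$. Let $\partial_1,\ldots,\partial_{n-1}:R\to B$ be derivations that are linearly independent over $B$. Then there are $0\ne\delta\in B$ and a large subset $G\subseteq J$ such that $f,\partial_1f,\ldots,\partial_{n-1}f$ generate the unit ideal of $B[1/\delta]$ for every $f\in G$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: We define $G$. For $a\in R$, consider the vectors
$$
j(a):=(a,\partial_1a,\ldots,\partial_{n-1}a),\qquad D(a):=(0,\partial_1a,\ldots,\partial_{n-1}a)
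$$
in $B^n$. Let $\Lambda$ be the $B$-submodule generated by $j(J)$. For $a\in R$ and $h\in J$, we have $hD(a)=j(ah)-aj(h)\in\Lambda$. Hence $\Lambda$ has rank $n$, and the Leibniz rule gives
\begin{gather}
j(\fm^{s+1}J)\subseteq\fm^s\Lambda,\label{j1}\\
a^2j(h)=2aj(ah)-j(a^2h),\label{j2}\\
j(a^ph)\equiv a^pj(h)\pmod{p\Lambda}\quad\text{for every prime number }p.\label{j3}
\end{gather}
Let $Y\to\Spec B$ be the blow-up of the ideal generated by all $\det(v_1,\ldots,v_n)$ with $v_i\in\Lambda$. Let $\delta$ be a non-zero non-unit of this ideal. By Cramer's rule, the subsheaf $\cE\subseteq\cO_Y^n$ generated by $\Lambda$ is locally free of rank $n$. Let $Y^\circ$ be the complement of the closed fiber of $Y$. We have $\dim Y\le n$, and all closed points of $Y$ lie in the closed fiber. So $\dim Y^\circ<n$. Put
$$
G:=\{f\in J\mid\text{the section }j(f)\text{ of }\cE\text{ has no zero on }Y^\circ\}.
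$$
Since $\Spec B[1/\delta]\subseteq Y^\circ$ and $\cE=\cO_Y^n$ on this subset, it suffices to prove that $G$ is large.

\textbf{Step 2}: We show that $G$ is open. Let $\mathcal{I}(f)\subseteq\cO_Y$ be the ideal of the zero scheme of the section $j(f)$ of $\cE$. Then $f\in G$ if and only if $\fm^s\cO_Y\subseteq\mathcal{I}(f)$ for some $s$. If this holds and $f'-f\in\fm^{s+2}J$, then (\ref{j1}) gives
$$
\fm^s\cO_Y\subseteq\mathcal{I}(f')+\fm^{s+1}\cO_Y.
$$
By Nakayama's lemma at the closed points of $Y$, we get $\fm^s\cO_Y\subseteq\mathcal{I}(f')$.

\textbf{Step 3}: We show that $G$ is dense. Fix $s\ge0$. Applying (\ref{j2}) with $a\in\fm^s$, we find $h_1,\ldots,h_m\in\fm^sJ$ such that the $j(h_l)$ generate $\cE$ on $Y^\circ$. Let $f_0\in J$. If $k$ has characteristic zero, Lemma \ref{basic} gives integers $c_l$ with $f_0+\sum c_lh_l\in G$.

Suppose that $k$ has characteristic $p$. The derivations $\partial_i$ map $\mathbb{Z}_p$ into $\bigcap_ep^eB=0$. Consider
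\begin{equation}\label{perturb}
f=f_0+\sum_{l=1}^m(a_l^p+pc_l)h_l,\qquad a_l\in R,\quad c_l\in\mathbb{Z}_p.
\end{equation}
On the closed subscheme $p=0$ of $Y^\circ$, we have $j(f)=j(f_0)+\sum a_l^pj(h_l)$ by (\ref{j3}). Points of $Y^\circ$ lie over non-maximal primes of $R$. So Lemma \ref{basic} shows that $j(f)$ has no zero on this subscheme, provided that each $a_l$ in turn avoids finitely many cosets of non-maximal primes. Such cosets are closed and nowhere dense, so this is possible.

Now fix the $a_l$. We have $j(f)=j(f_0+\sum a_l^ph_l)+\sum pc_lj(h_l)$, and $\mathbb{Z}_p$ embeds in every residue field of $Y^\circ[1/p]$. By Lemma \ref{basic}, $j(f)$ has no zero on $Y^\circ[1/p]$, provided that each $c_l$ in turn avoids a finite set. Then $f\in G$ and $f\equiv f_0\pmod{\fm^sJ}$.

\textbf{Step 4}: Let $k$ be finite, and take $s=0$ in Step 3. The set $\Sigma$ of all $(f_0,a,c)\in J\times R^m\times\mathbb{Z}_p^m$ for which the element (\ref{perturb}) is outside $G$ is closed. Each set avoided in Step 3 has Haar measure zero, so $\Sigma$ has measure zero by Fubini's theorem. On the other hand, for every fixed $(a,c)$, the slice of $\Sigma$ is a translate of $J\setminus G$. Hence $J\setminus G$ has measure zero.
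\end{proof}

\begin{theorem}\label{thmB}
Let $(R,\fm,k)$ be a Noetherian local ring and let $J\subseteq\fm$ be an ideal. Then there is a large subset $G\subseteq J$ such that $f\notin\fp^{(2)}$ for all $f\in G$ and all $\fp\in U(J)$.
\end{theorem}

\begin{proof}
We may assume that $R$ is complete. Take $R\to R'$ and $A$ as in Remark \ref{reductions} (1). Let $\fq\in U(JR')$, and put $B=R'/\fq$ and $n=\dim B$. The module $\widehat\Omega_{B/A}$ is generated by the $dx$ with $x\in\fm$, and it has rank at least $n-1$ by Lemma \ref{rank}. So there are derivations $\partial_1,\ldots,\partial_{n-1}:B\to B$ whose composites with $R\to B$ are linearly independent.

Take $\delta_\fq$ and $G_\fq$ from Proposition \ref{jets}. If $f$ lies in the symbolic square of a prime of $B$, then that prime contains $f$ and all $\partial_if$. For $f\in G_\fq$, it must therefore contain $\delta_\fq$. Cover $U(JR')$ by finitely many of the sets $V(\fq)\setminus V(\delta_\fq)$, and let $G$ be the intersection of the corresponding $G_\fq$.
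\end{proof}

\section{Serre's conditions and normality}\label{serre}

The passage to Serre's conditions follows the method of \cite{Fle}, \S~3. We treat the two settings together. We say that a statement holds for \emph{generic} $f=(f_1,\ldots,f_r)$ in $J$ in either of the following senses:
\begin{enumerate}
\item[(A)] $k$ is infinite, $J=\fm I$, and it holds for general $f\in J^{\oplus r}$;
\item[(B)] $k$ and $J\subseteq\fm$ are arbitrary, $r=1$, and it holds on a large subset of $J$.
\end{enumerate}

\begin{proposition}\label{RS}
Let $R$ be an excellent local ring and let $Q$ be a finite set of primes. For generic $f$ in $J$, the following hold at every $\fp\in V(f)\cap U(J)$.
\begin{enumerate}
\item $\Ht(\fp/\fq)\ge r$ for every $\fq\in Q$ contained in $\fp$.
\item $f$ is a regular sequence in $R_\fp$.
\item If $R_\fp$ is regular, or satisfies $(R_n)$, or satisfies $(S_n)$, then the same is true of $R_\fp/(f)$.
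\end{enumerate}
\end{proposition}

\begin{proof}
In setting (B), we obtain (1) by requiring $f\notin\fq$ for $\fq\in Q\cap U(J)$. In setting (A), cover $V(\fq)$ by the regular loci of finitely many rings $R/\fq'$ with $\fq'\supseteq\fq$ prime, and apply Theorem \ref{thmA} to each of them. If $\fp$ is a regular point of $R/\fq'$, then $\Ht(\fp/\fq)\ge\Ht(\fp/\fq')\ge r$.

The singular locus of $R$ and the sets $C_m=\{\fp\mid\Ht\fp-\depth R_\fp\ge m\}$, $m\ge0$, are closed (\cite{EGA}, IV, 7.8.3). We add all their generic points to $Q$. Given $\fp$, put $m=\Ht\fp-\depth R_\fp$ and choose a generic point $\fq\subseteq\fp$ of $C_m$. By (1),
\begin{equation}\label{depth}
\depth R_\fp=\Ht\fp-m\ge r+\Ht\fq-m\ge r+\depth R_\fq.
\end{equation}
This applies to every prime of $V(f)$ inside $\fp$. So $(f)R_\fp$ has grade $r$, which proves (2).

The assertion on regularity follows from Theorems \ref{thmA} and \ref{thmB}. Suppose that $R_\fp$ satisfies $(S_n)$. If $m=0$, then $R_\fp/(f)$ is Cohen--Macaulay. If $m>0$, then $R_\fq$ is not Cohen--Macaulay, so $\depth R_\fq\ge n$, and (\ref{depth}) gives $\depth R_\fp/(f)\ge n$. Suppose next that $R_\fp$ satisfies $(R_n)$ and $\dim R_\fp/(f)\le n$. By (1), a generic point of the singular locus inside $\fp$ would have height at most $n$. So $R_\fp$, and with it $R_\fp/(f)$, is regular. Applying these remarks to all primes of $V(f)$ inside $\fp$ gives (3).
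\end{proof}

\begin{theorem}[Local Bertini Theorem for Normality]\label{normal}
Assume that $\widehat R$ is normal, $\depth R\ge r+2$, and $J$ is $\fm$-primary. Then for generic $f$ in $J$, the rings $\widehat R/(f)$ and $R/(f)$ are normal domains of dimension $\dim R-r$. They are of mixed characteristic if $R$ is.
\end{theorem}

\begin{proof}
Normality descends along faithfully flat maps, so we may assume that $R$ is complete. By Proposition \ref{RS} (2) and the hypothesis, $\depth R_\fp\ge r$ for all $\fp\in V(f)$. Hence $f$ is a regular sequence and $\depth R/(f)\ge2$. By Proposition \ref{RS} (3), $R/(f)$ satisfies $(R_1)$ and $(S_2)$ away from its maximal ideal. So it is a normal domain by Serre's criterion.

In mixed characteristic $p$, let $Q$ be the set of minimal primes of $pR$, each of which has height one. The non-maximal prime $(f)$ has height $r$. By Proposition \ref{RS} (1) it contains no member of $Q$, so $p\notin(f)$.
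\end{proof}

This completes the proofs of Main Theorems A and B.

\begin{remark}
The hypotheses on $R$ in Theorem \ref{normal} are necessary when $\dim R\ge r+2$. If $\widehat R/(f)$ is normal for a single regular sequence $f$ of length $r$, then $\widehat R$ is normal (\cite{EGA}, IV, 5.12.7), and $\depth R\ge r+2$.
\end{remark}

\section{Prime elements of complete local domains}\label{prime}

We use Grothendieck's connectedness theorem in the following form (\cite{SGA}, Expos\'e XIII, Th\'eor\`eme 2.1). Let $E$ be a complete local domain of dimension $n\ge3$ and let $f$ be a non-zero non-unit. If $V(f)$ is reducible, then each of its irreducible components meets another one in dimension $n-2$.

\begin{lemma}\label{cover}
Let $A$ be a field or a complete discrete valuation ring, and let $R_0=A[[y_1,\ldots,y_s]]$ and $R_1=R_0[[z]]$, with maximal ideals $\fm_0$ and $\fm_1$. Assume that $n=\dim R_1\ge3$, and put
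$$
\mathcal{W}:=\{f\in\fm_1\mid\partial f/\partial z\text{ is a unit}\}.
$$
Let $R$ be a domain that is a finite extension of $R_1$. Then there is a large subset $G_1\subseteq\fm_1$ such that $fR$ has only one minimal prime for every $f\in G_1\cap\mathcal{W}$.
\end{lemma}

\begin{proof}
\textbf{Step 1}: We define $G_1$. Let $K=\Frac R_1$, and let $L$ be the Galois closure of the maximal separable extension of $K$ in $\Frac R$. Let $E$ run through the integral closures of $R_1$ in the intermediate fields of $L/K$. These are finitely many complete normal local domains, finite over $R_1$. Choose $0\ne d\in\fm_1$ such that every $E[1/d]$ is \'etale over $R_1$.

For each $E$ and each minimal prime $\fd$ of $dE$, put $B=E/\fd$ and $M=\widehat\Omega_{E/A}\otimes_EB$. Then $\dim B=n-1$. Choose $0\ne\delta\in B$ such that $M[1/\delta]$ is free and $E$ is regular at all points of $\Spec B[1/\delta]$. Note that $s\ge n-2$. If $dy_1,\ldots,dy_{n-2}$ are linearly independent in $M[1/\delta]$, choose derivations $\partial_1,\ldots,\partial_{n-2}:E\to B$ with $\det(\partial_iy_j)\ne0$. In this case we apply Proposition \ref{jets} to $R_1\to B$. After replacing $\delta$ by a non-zero multiple, we have
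\begin{equation}\label{unit}
(f,\partial_1f,\ldots,\partial_{n-2}f)B[1/\delta]=B[1/\delta]
\end{equation}
on a large subset of $\fm_1$. In every case, we also require $f$ to avoid the height-one primes of $B$ containing $\delta$. They are finite in number, and non-maximal since $n\ge3$. These conditions, for all pairs $(E,\fd)$, define a large subset $G_1$.

\textbf{Step 2}: Let $f\in G_1\cap\mathcal{W}$. Then $R_1/fR_1\simeq R_0$. Suppose that $fR$ has two minimal primes. Both lie over $fR_1$, so the $f$-adic valuation of $K$ has at least two extensions to $L$. Let $E$ correspond to the decomposition field of one of them, which is a proper extension of $K$. Then $E$ has a prime $\fP$ over $fR_1$ with ramification index and residue degree $1$. By the degree formula, $fE$ has another minimal prime. Since $R_0$ is normal, $E/\fP=R_0$.

By the connectedness theorem, there is a prime $\fr$ of $E$ of height two containing $\fP$ and another minimal prime of $fE$. The ring $E_\fr/fE_\fr$ is not regular, so $E$ is not \'etale over $R_1$ at $\fr$. Thus $\fr$ contains one of the primes $\fd$. The prime $\fr B$ has height one and contains $f$, so $\delta\notin\fr B$. Consequently $E_\fr$ is regular, and therefore $f\in\fr^{(2)}$.

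The forms $dy_1,\ldots,dy_{n-2}$ are linearly independent in $M\otimes\kappa(\fr)$, since their images under $E\to E/\fP=R_0$ are independent in $\widehat\Omega_{R_0/A}\otimes\kappa(\fr)$. As $M[1/\delta]$ is free, they are independent in $M[1/\delta]$. So (\ref{unit}) is in force. But $f\in\fr^{(2)}$ implies that $f$ and all $\partial_if$ lie in $\fr B$, a contradiction.
\end{proof}

\begin{theorem}\label{thmC}
Let $(R,\fm,k)$ be a complete local domain with $\dim R\ge3$ and $\depth R\ge2$. Then the prime elements are dense in $\fm$. In particular, $\fm$ is minimally generated by prime elements. If $k$ is finite, the prime elements have Haar measure $1$ in $\fm$.
\end{theorem}

\begin{proof}
By Proposition \ref{RS}, there is a large subset $G\subseteq\fm\setminus\{0\}$ such that $R/fR$ satisfies $(R_0)$ and $(S_1)$ on its punctured spectrum for all $f\in G$. As $\depth R/fR\ge1$, this ring is reduced.

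Put $n=\dim R$. By Cohen's theorem, choose a subring $R_0=A[[y_1,\ldots,y_s]]$ of dimension $n-1$, where $A$ is a coefficient ring, such that $\dim R/\fm_0R=1$. The elements $z\in\fm$ outside the minimal primes of $\fm_0R$ form a large set. For each such $z$, the ring $R$ is finite over the power series ring $R_1=R_0[[z]]$, and Lemma \ref{cover} applies. Since $\mathcal{W}$ is an open neighborhood of $z$ in $\fm_1$, the element $z$ is a limit of elements of $G_1\cap\mathcal{W}$. Thus the $f$ with $V(f)$ irreducible are dense in $\fm$. Those lying in the open dense set $G$ are prime, and they are still dense.

Let $k$ be finite, and let $N$ be the set of non-prime elements of $G$. It is measurable, being the intersection of $G$ with the union over $t$ of the compact sets
$$
\{f\in\fm\mid ab\in fR\text{ for some }a,b\notin fR+\fm^t\}.
$$
Fix $z$ as above. By Weierstrass preparation, each $f\in\mathcal{W}$ is a unit multiple of $z+\pi(f)$ for a unique $\pi(f)\in\fm_0$, and $\pi$ is continuous. For $h\in\fm_0$, the substitution $z\mapsto z+h$ preserves $\mathcal{W}$ and the Haar measure of $\fm_1$, and it translates $\pi$ by $h$. So $\pi$ carries the measure on $\mathcal{W}$ to a positive multiple of the Haar measure of $\fm_0$.

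The inverse image under $\pi$ of $N_z=\{h\in\fm_0\mid z+h\in N\}$ is disjoint from $G_1$. Hence $N_z$ has measure zero. This holds for almost all $z\in\fm$, so $N$ has measure zero by Fubini's theorem.
\end{proof}

\begin{remark}
The condition on the depth is necessary for the existence of a prime element in dimension at least 2. Density fails in dimension 2, since every element of $k[[x,y]]$ congruent to $xy$ modulo $(x,y)^3$ is reducible. We do not know whether, for infinite $k$ and non-normal $R$, Theorem \ref{thmC} has a version in which only the class in $\fm/\fm^2$ is required to be general.
\end{remark}

\section{An application to characteristic ideals}\label{characteristic}

Let $M$ be a finitely generated torsion module over a Noetherian normal domain $R$. Its characteristic ideal $\Char_R(M)$ consists of the elements whose valuation at each height-one prime $P$ is at least the length $\ell(M_P)$. The control theorem of Ochiai and Shimomoto (\cite{OS1}, Theorem 8.8) compares such ideals by means of sections defined over unramified extensions of $R$. Theorem \ref{normal} lets one stay over $R$.

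\begin{corollary}
Let $R$ be a complete normal local domain with $\depth R\ge3$, and let $M$ and $N$ be finitely generated torsion $R$-modules. Then there is a large subset $G\subseteq\fm$ such that, for every $f\in G$, the ring $R/fR$ is a normal domain, $M/fM$ and $N/fN$ are torsion modules over it, and
$$
\Char_R(M)\subseteq\Char_R(N)\iff\Char_{R/fR}(M/fM)\subseteq\Char_{R/fR}(N/fN).
$$
\end{corollary}

\begin{proof}
Let $Q$ be the set of primes occurring in fixed prime filtrations of $M$ and $N$. Start with the large set given by Theorem \ref{normal}. Remove from it the members of $Q$ of height at most two, and the finitely many height-two primes that contain two distinct height-one members of $Q$. The remaining set $G$ is large. For $f\in G$, the prime $fR$ is not in $Q$, so $M/fM$ and $N/fN$ are torsion.

A height-two prime $\fr$ containing $f$ contains at most one $P\in Q$, and such a $P$ has height one. If there is none, then $M_\fr=N_\fr=0$. Otherwise, $M_\fr$ is an iterated extension of $\ell(M_P)$ copies of $R_\fr/PR_\fr$, on which $f$ is a non-zero divisor. Hence
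$$
\ell(M_\fr/fM_\fr)=\ell(M_P)\cdot\ell\big(R_\fr/(P,f)R_\fr\big),
$$
and similarly for $N$. Every height-one $P\in Q$ arises in this way, with $\fr$ a minimal prime of $(P,f)$. The equivalence follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018), 219--397.

\bibitem{CL} H.-G. Chen and F. Liu, \emph{Asymptotic Lech bounds and Bertini flags}, arXiv:2610.17784.

\bibitem{DGJ} A. De Stefani, E. Grifo and J. Jeffries, \emph{A Zariski--Nagata theorem for smooth $\mathbb{Z}$-algebras}, J. Reine Angew. Math. \textbf{761} (2020), 123--140.

\bibitem{EE} D. Eisenbud and E. G. Evans, \emph{Generating modules efficiently: theorems from algebraic $K$-theory}, J. Algebra \textbf{27} (1973), 278--305.

\bibitem{Fle} H. Flenner, \emph{Die S\"atze von Bertini f\"ur lokale Ringe}, Math. Ann. \textbf{229} (1977), 97--111.

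\bibitem{Fon} J.-M. Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque \textbf{223} (1994), 59--111.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, IV}, Publ. Math. IH\'ES \textbf{11} (1961) and \textbf{24} (1965).

\bibitem{SGA} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{HS} J. Horiuchi and K. Shimomoto, \emph{Weak normality and seminormality in the mixed characteristic case}, arXiv:2004.12017.

\bibitem{NNQ} Hong Duc Nguyen, Hop D. Nguyen and Pham Hung Quy, \emph{On the perturbations of Noetherian local domains}, arXiv:2411.19011.

\bibitem{OS1} T. Ochiai and K. Shimomoto, \emph{Bertini theorem for normality on local rings in mixed characteristic (applications to characteristic ideals)}, Nagoya Math. J. \textbf{218} (2015), 125--173.

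\bibitem{OS2} T. Ochiai and K. Shimomoto, \emph{Specialization method in Krull dimension two and Euler system theory over normal deformation rings}, arXiv:1706.01571.

\bibitem{Poo} B. Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. \textbf{160} (2004), 1099--1127.

\bibitem{Sai} T. Saito, \emph{Cotangent bundle and micro-supports in mixed characteristic case}, arXiv:2006.00448.

\bibitem{Tei} B. Teissier, \emph{Vari\'et\'es polaires II}, in Algebraic Geometry (La R\'abida, 1981), Lecture Notes in Math. \textbf{961}, Springer, 1982, 314--491.

\bibitem{Tou} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables I}, Ann. Inst. Fourier \textbf{18} (1968), 177--240.

\bibitem{Tri} V. Trivedi, \emph{A local Bertini theorem in mixed characteristic}, Comm. Algebra \textbf{22} (1994), 823--827; erratum, ibid. \textbf{25} (1997).

\end{thebibliography}

\end{document}
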